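\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dir}{dir}

\title{The optimal exponent in the nonlinear projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shmerkin's nonlinear version of Bourgain's projection theorem says that if the gradients of a family of $C^2$ maps satisfy a non-concentration condition with exponent $\kappa$, then some map in the family sends a given $\alpha$-dimensional subset of $\R^d$ to a set of dimension at least $\alpha/d+\eta$, for an unspecified $\eta>0$. We show that in the plane the optimal exponent is
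\[
\min\Big\{\frac{\alpha(1+\kappa)}{2+\kappa},\ \frac\alpha2+\frac\kappa4,\ 1\Big\}
\]
for all $\alpha\in(0,2)$ and $\kappa\in(0,1)$. In $\R^d$ it equals $\alpha(1+\kappa)/(d+\kappa)$ in a range that includes all $\alpha\le1$, and outside this range we determine the best $\eta$ up to a factor $d-1$. The lower bounds rest on an explicit linear projection theorem in $\R^d$, which we derive from the planar theorem of Ren and Wang. The matching examples are periodic perturbations of rational linear forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Distance sets}

The pinned form of Falconer's problem asks how large the sets $\Delta^y(A)=\{|x-y|:x\in A\}$ must be in terms of $\alpha=\hdim A$. A proof of the unpinned Falconer conjecture was recently released in \cite{OAI}. For planar Borel sets with $\alpha>1$, Keleti and Shmerkin \cite{KS} found pins with $\hdim\Delta^y(A)\ge\min\{2\alpha/3,1\}$. For $\alpha$ near $1$ this has been raised to $3/4$ by Stull \cite{Stull} and to more than $0.78$ by Iosevich and Yavicoli \cite{IY}. For $\alpha\le1$, see \cite{SW,FS}.

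Shmerkin \cite[Theorem 1.1]{Shm} proved a bound of the form $\alpha/2+c$ that is much weaker numerically, but allows the pins to range over any set of positive dimension, and holds for all curved $C^2$ norms. One consequence of our work is an explicit value for $c$.

\begin{theorem}\label{thm:distance}
Let $\|\cdot\|$ be a $C^2$ norm on $\R^2$ whose unit circle has positive curvature. Let $A,Y\subset\R^2$ be Borel sets of positive dimension, and put $\alpha=\hdim A$, $\kappa=\min\{\hdim Y,\alpha,1\}$. Then
\[
\sup_{y\in Y}\hdim\{\|x-y\|:x\in A\}\ge\min\Big\{\frac{\alpha(1+\kappa)}{2+\kappa},\ \frac\alpha2+\frac\kappa4,\ 1\Big\}.
\]
\end{theorem}

The case of interest is that of a set $Y$ much smaller than $A$. We make no claim to improve on the works above for the Euclidean norm and $Y=A$. Like its predecessor in \cite{Shm}, Theorem \ref{thm:distance} comes from a general theorem on nonlinear projections, which is the real subject of this paper.

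\subsection{A sharp nonlinear projection theorem}

Write $\dir(v)=v/|v|$. If $\nu$ is a measure, $\nu_E$ is its normalized restriction to $E$ and $g\nu$ is its image under $g$. We call a probability measure $\rho$ on $S^{d-1}$ \emph{$(\kappa,K)$-spread} if
\[
\rho\{\theta:|\langle\theta,e\rangle|<r\}\le Kr^\kappa\qquad(e\in S^{d-1},\ r>0).
\]

\begin{definition}\label{def:family}
Let $U\subset\R^d$ be open and let $(\Lambda,\nu)$ be a Borel probability space. Suppose that $F_\lambda:U\to\R$, $\lambda\in\Lambda$, are $C^2$ maps with non-vanishing gradient, and that $F_\lambda(x)$ is Borel in $(\lambda,x)$. Set $\theta_x(\lambda)=\dir\nabla F_\lambda(x)$. The family is \emph{$\kappa$-spread over} $A\subset U$ if for each $x\in A$ there are $C_x<\infty$ and $\Lambda_x\subset\Lambda$ with $\nu(\Lambda_x)>0$ such that $\theta_x\nu_{\Lambda_x}$ is $(\kappa,C_x)$-spread.
\end{definition}

The main result of \cite{Shm}, Theorem 1.3 there, states that if $A$ is Borel, $\hdim A\ge\alpha\in(0,d)$, and the family is $\kappa$-spread over $A$, then $\hdim F_\lambda A\ge\alpha/d+\eta$ for some $\lambda$. Here $\eta=\eta_d(\alpha,\kappa)>0$ is tiny and not explicit. The case of linear maps is Bourgain's projection theorem \cite{Bou}.

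Throughout the paper $d\ge2$, $0<\alpha<d$ and $0<\kappa<1$. Define
\begin{align*}
\Phi_d(\alpha,\kappa)&=\min\Big\{\frac{\alpha(1+\kappa)}{d+\kappa},\ \frac\alpha d+\frac{(d-1)\kappa}{2d},\ 1\Big\},\\
\Psi_d(\alpha,\kappa)&=\min\Big\{\frac{\alpha(1+\kappa)}{d+\kappa},\ \frac\alpha d+\frac{\kappa}{2d},\ 1\Big\},
\qquad\alpha_*=\frac{d+\kappa}{d-(d-2)\kappa}.
\end{align*}
Note that $\Psi_2=\Phi_2$, that $1<\alpha_*\le(d+\kappa)/2$, and that $\Phi_d=\alpha(1+\kappa)/(d+\kappa)$ for $\alpha\le\alpha_*$. Let
\[
L=L_d(\alpha,\kappa)=\begin{cases}\Phi_d(\alpha,\kappa)&\text{if }d=2\text{ or }\alpha\le\alpha_*,\\ \Psi_d(\alpha,\kappa)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $A$ be a Borel set with $\hdim A\ge\alpha$, and let $(F_\lambda)$ be $\kappa$-spread over $A$. Then, for every $\e>0$,
\[
\hdim F_\lambda A\ge L_d(\alpha,\kappa)-\e
\]
for all $\lambda$ in a set of positive $\nu$-measure. If one can take $\Lambda_x=\Lambda$ for all $x\in A$, then $\hdim F_\lambda A\ge L_d(\alpha,\kappa)$ for $\nu$-almost every $\lambda$.
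\end{theorem}

\begin{theorem}\label{thm:sharp}
For all $d,\alpha,\kappa$ there are a compact set $A\subset\R^d$ of Hausdorff dimension $\alpha$ and a family $(F_\lambda)$, $\kappa$-spread over $A$, such that
\[
\hdim F_\lambda A\le\Phi_d(\alpha,\kappa)\qquad\text{for every }\lambda\in\Lambda.
\]
One can take $\Lambda_x=\Lambda$, $C_x$ independent of $x$, and $F_\lambda(x)=x_d+\varphi_\lambda(x_1,\dots,x_{d-1})$ with $\sup_\lambda\|\varphi_\lambda\|_{C^2}<\infty$.
\end{theorem}

Together, these results identify the optimal exponent in \cite[Theorem 1.3]{Shm} for all $\alpha$ and $\kappa$ in the plane, and for $\alpha\le\alpha_*$ in every dimension.

\begin{remark}
For $d\ge3$ and $\alpha>\alpha_*$ we do not in general find the exact value. It lies between $\Psi_d$ and $\Phi_d$, and the gains $\Psi_d-\alpha/d$ and $\Phi_d-\alpha/d$ differ by a factor of at most $d-1$. We expect $\Phi_d$ to be the truth. We also do not address the single-scale statement \cite[Theorem 1.7]{Shm}, whose sharp form for linear maps in the plane is due to Orponen and Shmerkin \cite{OS}.
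\end{remark}

\begin{remark}
For linear maps in the plane the optimal exponent is $\min\{\alpha,(\alpha+\kappa)/2,1\}$, by the theorem of Ren and Wang \cite{RW}. Orponen, Py\"or\"al\"a and Yi \cite{OPY} extended that theorem to transversal families of curves. The linear exponent is strictly larger than $\Phi_2$ whenever $\Phi_2<1$. Theorem \ref{thm:sharp} therefore shows that the loss incurred by linearizing in \cite{KS,Shm,SW} is real for general $C^2$ families.
\end{remark}

\begin{remark}
The closest earlier lower bounds are those of \cite{KS} and \cite{SW}. As $\kappa\to1$, the exponent $\Phi_2$ tends to the Keleti--Shmerkin bound $\min\{2\alpha/3,1\}$. Shmerkin and Wang \cite{SW} formulate the linearization method for abstract $C^2$ families, and their planar distance exponent is the solution $\kappa$ of $\kappa=\alpha(1+\kappa)/(2+\kappa)$. Thus the first term of $\Phi_2$ is already visible in their work. We know of no earlier examples showing that any of these bounds is optimal.
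\end{remark}

\subsection{Strategy of proof}

We follow the scheme of \cite{KS,Shm,SW}. A $C^2$ map is indistinguishable from a linear one between the scales $2^{-a}$ and $2^{-b}$ if $b\le2a$. One applies a linear projection theorem on each such range, and then solves an optimization problem for Lipschitz functions. We work with pointwise information instead of entropy, which makes it unnecessary to decompose the measure into regular pieces. This is modelled on the use of Kolmogorov complexity in \cite{LS,Stull}.

The linear input, Theorem \ref{thm:linear}, is a multiscale form of the following bound: a $t$-dimensional measure in $\R^d$, projected in a $\kappa$-spread random direction, has dimension at least
\begin{equation}\label{eq:gamma}
\gamma(t)=\min\Big\{t,\ \max\Big\{\kappa,\frac{t+\kappa}{d}\Big\},\ 1\Big\}.
\end{equation}
For $d=2$ this is \cite{RW}. For $d\ge3$ we reduce to the plane by slicing. Slicing is also used by Cholak et al.\ \cite{CCLLMS} and by Cs\"ornyei and Stull \cite{CS}. The incidence bound in \cite{CS} requires a set of directions of dimension greater than $d-2$, whereas ours may have dimension $\kappa$. We therefore slice along directions drawn from the given measure itself. Under a stronger, local, non-concentration hypothesis, optimal linear estimates were obtained by Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}.

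The examples start from the classical fact, used in \cite{KM}, that a rational linear form takes few values on a lattice. We add to the form a small function that is periodic along the lattice vectors in its kernel. This does not increase the number of values, but it moves the gradient, so that a finite set of directions becomes a spread measure.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the facts about information that we need. Section \ref{sec:linear} contains the linear theorem, and Section \ref{sec:lip} the optimization problem. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:distance} in Section \ref{sec:app}. Appendix \ref{sec:slopes} constructs the rational directions used in the examples.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}

Logarithms are in base $2$. Constants implicit in $O(\cdot)$ and $\lesssim$ may depend on $d$ and $\kappa$, and on any subscripts. We write $[x]_j$ for the half-open dyadic cube of side $2^{-j}$ containing $x$, $H^{(r)}$ for the open $r$-neighborhood of $H$, and $\pi_\theta x=\langle\theta,x\rangle$. Given a probability measure $\mu$ on $[0,1)^d$, the \emph{profile} of $x$ is
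\[
f_x(j)=-\log\mu([x]_j),\qquad j=0,1,2,\dots
\]
For a function $f$ on an interval of integers or of reals, put
\[
M_s(f;a,b)=\min_{a\le r\le b}\big(f(r)-f(a)+s(b-r)\big),
\]
and
\[
\Gamma_1=M_\kappa,\qquad\Gamma_2=\frac1d\Big(\frac{M_{(d-1)\kappa}}{d-1}+M_{d-\kappa}\Big),\qquad\Gamma=\max\{\Gamma_1,\Gamma_2\}.
\]
Taking $r=a$ shows that $\Gamma(f;a,b)\le b-a$. We say that $f$ is \emph{$t$-superlinear} on $[a,b]$ if $f(r)-f(a)\ge t(r-a)$ there. In this case $M_s(f;a,b)\ge\min\{s,t\}(b-a)$, and hence
\begin{equation}\label{eq:superlinear}
\Gamma(f;a,b)\ge\gamma(t)(b-a).
\end{equation}
Indeed, the function $\gamma$ in \eqref{eq:gamma} equals $t$ on $[0,\kappa]$, $\kappa$ on $[\kappa,(d-1)\kappa]$, $(t+\kappa)/d$ on $[(d-1)\kappa,d-\kappa]$, and $1$ afterwards.

\subsection{Pointwise information}

Let $V$ be a discrete random variable and $Z$ any random variable, and let $p(v|z)=\PP(V=v\,|\,Z=z)$. The \emph{information} of $V$ given $Z$ is the non-negative random variable
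\[
I(V|Z)=-\log p(V|Z).
\]
It is unchanged if we also condition on a variable independent of $(V,Z)$.

\begin{lemma}\label{lem:info}
Let $V,V'$ be discrete and let $s>0$.
\begin{enumerate}[\rm(i)]
\item $I(V,V'|Z)=I(V|Z)+I(V'|V,Z)$.
\item $I(V|Z,Z')\le I(V|Z)+s$ outside an event of probability $2^{-s}$.
\item Suppose that, on an event $E$, the pair $(V',Z)$ determines $V$ up to $N$ possibilities. Then on $E$, outside an event of probability $2^{-s}$,
\[
I(V|V',Z)\le\log N+s\quad\text{and}\quad I(V|Z)\le I(V'|Z)+\log N+s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the product rule. For (ii), condition on $(Z,Z')$. The values $v$ with $p(v|Z,Z')<2^{-s}p(v|Z)$ have total probability at most $2^{-s}$. For (iii), condition on $(V',Z)$. Among $N$ given values, those of probability less than $2^{-s}/N$ have total probability at most $2^{-s}$. The last inequality follows from $I(V|Z)\le I(V,V'|Z)$ and (i).
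\end{proof}

\begin{lemma}\label{lem:increment}
Let $X$ be a random point of $[0,1)^d$, let $F$ be real-valued and Lipschitz on the range of $X$, and let $a\le b$. Outside an event of probability $2^{1-s}$,
\[
I([FX]_b)-I([FX]_a)\ge I([FX]_b\,|\,[X]_a)-2s-O_{\operatorname{Lip}F}(1).
\]
\end{lemma}

\begin{proof}
The left side equals $I([FX]_b|[FX]_a)$. By Lemma \ref{lem:info}(ii) and (i), outside an event of probability $2^{-s}$ it is at least
\[
I([FX]_b\,|\,[FX]_a,[X]_a)-s=I([FX]_b\,|\,[X]_a)-I([FX]_a\,|\,[X]_a)-s.
\]
Now apply Lemma \ref{lem:info}(iii) to $I([FX]_a\,|\,[X]_a)$.
\end{proof}

\section{Discretized projection theorems}\label{sec:linear}

In this section $X$ and $\theta$ are independent. The law of $X$ is an arbitrary probability measure $\mu$ on $[0,1)^d$, and the law of $\theta$ is a measure $\rho$ on $S^{d-1}$.

\begin{theorem}\label{thm:linear}
For every $\e>0$ there are $\eta>0$ and $m_0$, depending only on $d,\kappa,\e$, with the following property. If $m\ge m_0$, $\rho$ is $(\kappa,2^{\eta m})$-spread and $0\le a\le b\le m$, then
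\[
I([\pi_\theta X]_b\,|\,[X]_a,\theta)\ge\Gamma(f_X;a,b)-\e m
\]
outside an event of probability $2^{-\eta m}$.
\end{theorem}

We abbreviate statements of this form by $\succeq$. That is, $V\succeq V'$ means that for each $\e>0$ there are $\eta,m_0$, independent of $\mu$, $\rho$ and the intermediate scales, such that $\PP(V<V'-\e m)\le2^{-\eta m}$ whenever $m\ge m_0$ and $\rho$ is $(\kappa,2^{\eta m})$-spread. This relation is transitive. By the union bound, it holds simultaneously for all choices of intermediate scales. By uniformity in $\mu$ and $\rho$, it can be applied to conditional laws.

\begin{lemma}\label{lem:local}
Suppose that $\Xi(f;a,b)\le b-a$ depends only on the sequence $(f(a+j)-f(a))_{j=0}^{b-a}$. If $I([\pi_\theta X]_m|\theta)\succeq\Xi(f_X;0,m)$, then $I([\pi_\theta X]_b|[X]_a,\theta)\succeq\Xi(f_X;a,b)$.
\end{lemma}

\begin{proof}
There is nothing to prove if $b-a\le\e m$. Otherwise, condition on $[X]_a$, rescale this cube to $[0,1)^d$, and apply the hypothesis with $b-a$ in place of $m$. This replaces $\eta$ by $\e\eta$. The rescaling translates the dyadic grid on the line, which is harmless by Lemma \ref{lem:info}(iii).
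\end{proof}

So it suffices to treat $\Gamma_1$ and $\Gamma_2$ separately, with $a=0$ and $b=m$. The first is Kaufman's argument \cite{Kau}.

\begin{lemma}\label{lem:kaufman}
$I([\pi_\theta X]_m|\theta)\succeq M_\kappa(f_X;0,m)$.
\end{lemma}

\begin{proof}
Let $\rho$ be $(\kappa,K)$-spread with $K\ge 1$, and let $3Q$ be the concentric triple of a cube $Q$. For each $x$,
\[
\int\pi_\theta\mu([\pi_\theta x]_m)\,d\rho(\theta)\le\int\min\Big\{1,\frac{K2^{-\kappa m}}{|x-y|^\kappa}\Big\}d\mu(y)\lesssim K\sum_{j=0}^m2^{-\kappa(m-j)}\mu(3[x]_j).
\]
Moreover $2^{M_\kappa(f_x;0,m)}\le2^{\kappa(m-j)}/\mu([x]_j)$ for every $j$, and $\int\mu(3[x]_j)/\mu([x]_j)\,d\mu(x)\le3^d$. Hence the expectation of $2^{M_\kappa(f_X;0,m)-I([\pi_\theta X]_m|\theta)}$ is $\lesssim Km$. Apply Markov's inequality.
\end{proof}

\subsection{The planar case}

A non-empty family $\cP$ of dyadic $\delta$-cubes is a \emph{$(\delta,t,C)$-set} if each dyadic cube of side $r\in[\delta,1]$ contains at most $Cr^t|\cP|$ of them. A \emph{dyadic $\delta$-tube} is the union of the lines $y=ux+v$ with $(u,v)$ in a dyadic $\delta$-square contained in $[-1,1)\times\R$. Its \emph{slope} is the corresponding interval of values of $u$. In this subsection $d=2$, so that $\gamma(t)=\min\{t,(t+\kappa)/2,1\}$.

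\begin{theorem}[{Ren--Wang \cite[Theorem 4.1]{RW}; see also \cite[Theorem 1.1]{OS}}]\label{thm:RW}
Given $t\in(0,2]$ and $\e>0$, there is $\eta_0>0$ such that the following holds for small dyadic $\delta$. Let $\cP$ be a $(\delta,t,\delta^{-\eta_0})$-set of squares in $[0,1)^2$. Suppose that each $p\in\cP$ meets $M$ dyadic $\delta$-tubes whose slopes form a $(\delta,\kappa,\delta^{-\eta_0})$-set. Then the total number of these tubes is at least $\delta^{\e-\gamma(t)}M$.
\end{theorem}

\begin{prop}\label{prop:planar}
If $d=2$, then
\[
I([\pi_\theta X]_b\,|\,[X]_a,\theta)\succeq\tfrac12(M_\kappa+M_{2-\kappa})(f_X;a,b)=\Gamma_2(f_X;a,b).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Fix $t\in(0,2]$. We show that $I([\pi_\theta X]_m|\theta)\succeq\gamma(t)m$ on the event that $f_X$ is $t$-superlinear on $[0,m]$.

Put $\delta=2^{-m}$. Let $B$ be the set of $(x,\theta)$ such that $f_x$ is $t$-superlinear and $\pi_\theta\mu([\pi_\theta x]_m)>\delta^{\gamma(t)-\e}$, and suppose that $(\mu\times\rho)(B)>\delta^\eta$. After possibly swapping the coordinates and discarding half of $B$, we may assume that $\theta^\perp$ has slope in $[-1,1)$ on $B$. We regard dyadic $\delta$-intervals $J$ of slopes as sets of directions. In each $J$ pick $\theta_J$ maximizing, up to a factor $2$, the $\mu$-measure of the section $B^{\theta_J}$. Join a dyadic $\delta$-square $p$ to $J$ if $p$ meets $B^{\theta_J}$. Then the sum of $\mu(p)\rho(J)$ over joined pairs is at least $\delta^\eta/4$.

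Squares and intervals of mass less than $\delta^3$ contribute $O(\delta)$ to this sum. By pigeonholing, there are families $\cP_0$ and $\cJ$, on which $\mu(p)$ and $\rho(J)$ are constant up to a factor $2$, whose joined pairs contribute at least $\delta^{2\eta}$. In particular both families have mass at least $\delta^{2\eta}$, and there are at least $\delta^{2\eta}|\cP_0||\cJ|/4$ joined pairs. Let $\cP$ consist of the $p\in\cP_0$ with at least $M=\lceil\delta^{2\eta}|\cJ|/8\rceil$ neighbors in $\cJ$. Then $|\cP|\ge\delta^{2\eta}|\cP_0|/8$.

A dyadic square of side $r$ containing an element of $\cP$ has $\mu$-mass at most $r^t$. So $\cP$ is a $(\delta,t,\delta^{-6\eta})$-set. Since $\rho$ is spread, any $M$ elements of $\cJ$ form a $(\delta,\kappa,\delta^{-6\eta})$-set. To each joined pair $(p,J)$ assign the dyadic tube of slope $J$ determined by a line orthogonal to $\theta_J$ through a point of $p\cap B^{\theta_J}$. The set $\pi_{\theta_J}B^{\theta_J}$ is covered by $\delta^{\e-\gamma(t)}$ intervals of length $\delta$. Hence the number of tubes is
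\[
\lesssim\delta^{\e-\gamma(t)}|\cJ|\lesssim\delta^{\e-2\eta-\gamma(t)}M.
\]
For small $\eta$ this contradicts Theorem \ref{thm:RW}, applied with $\e/2$.

\textbf{Step 2.} By Step 1 and Lemmas \ref{lem:local} and \ref{lem:increment}, for each fixed $t\in[0,2]$,
\begin{equation}\label{eq:step}
I([\pi_\theta X]_b|\theta)-I([\pi_\theta X]_a|\theta)\succeq\gamma(t)(b-a)
\end{equation}
on the event that $f_X$ is $t$-superlinear on $[a,b]$. (The case $t=0$ is trivial.) Let $\psi$ be the largest convex minorant of $f_X$ on $[0,m]$. Then $M_s(f_X;0,m)=\int_0^m\min\{\psi',s\}$, and so $\Gamma_2(f_X;0,m)=\int_0^m\gamma(\psi')$.

Fix a large integer $N$. Split $[0,m]$ into the intervals on which $i/N\le\psi'<(i+1)/N$, for $0\le i<2N$, and the interval on which $\psi'\ge2$. At their endpoints $f_X=\psi$, so $f_X$ is $(i/N)$-superlinear on the $i$-th interval, $0\le i\le 2N$. Summing \eqref{eq:step} over these intervals gives
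\[
I([\pi_\theta X]_m|\theta)\succeq\Gamma_2(f_X;0,m)-m/N.
\]
Since $N$ is arbitrary, Lemma \ref{lem:local} completes the proof.
\end{proof}

\subsection{Higher dimensions}

Now let $d\ge3$. Let $\theta_1,\theta_2,\dots$ have law $\rho$ and be independent of each other and of $X$. Put $Y_i=[\pi_{\theta_i}X]_m$.

\begin{lemma}\label{lem:slice}
Let $Z=(\theta_i,Y_i)_{i\le d-2}$ and $g(j)=I([X]_j|Z)$. Then
\[
I(Y_{d-1}\,|\,[X]_a,Z,\theta_{d-1})\succeq\tfrac12(M_\kappa+M_{2-\kappa})(g;a,m).
\]
\end{lemma}

\begin{proof}
Almost surely, the orthogonal complement $V$ of $\theta_1,\dots,\theta_{d-2}$ is a plane. Let $P_V$ be the orthogonal projection onto $V$, and identify $V$ with $\R^2$. Let $X'$ be $P_VX$, moved into $[0,1)^2$ by a fixed homothety, and let $\theta'=\dir P_V\theta_{d-1}$. For $e\in V$ we have $|\langle\theta_{d-1},e\rangle|\le|\langle\theta',e\rangle|$. Thus, given $Z$, the direction $\theta'$ is spread with the same constants as $\rho$, and it is independent of $X'$. With $g'(j)=I([X']_j|Z)$, Proposition \ref{prop:planar} yields
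\begin{equation}\label{eq:slice}
I([\pi_{\theta'}X']_m,[X']_a\,|\,Z,\theta_{d-1})-g'(a)\succeq\tfrac12(M_\kappa+M_{2-\kappa})(g';a,m).
\end{equation}

Let $E$ be the event that each $\theta_i$, $i\le d-1$, is at distance at least $2^{-\e m}$ from the span of its predecessors. Its complement has probability at most $d2^{(\eta-\kappa\e)m}$. On $E$, Cramer's rule shows that $Z$ determines $X-P_VX$ up to an error $2^{O(\e m)-m}$, and $|P_V\theta_{d-1}|\ge2^{-\e m}$. Therefore, up to $2^{O(\e m)}$ possibilities, $[X]_j$ and $[X']_j$ determine each other given $Z$, and $Y_{d-1}$ determines $[\pi_{\theta'}X']_m$ given $(Z,\theta_{d-1})$. By Lemma \ref{lem:info}(iii), at a cost of $O(\e m)$ we may replace $g'$ by $g$ in \eqref{eq:slice}, and the first term by $I(Y_{d-1},[X]_a|Z,\theta_{d-1})$. As $\e$ is arbitrary, the claim follows.
\end{proof}

We have no direct control of the profile $g$ of a slice. The next argument shows that whatever $g$ is, one of the projections involved must be large.

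\begin{proof}[Proof of Theorem \ref{thm:linear}]
It remains to prove that $I([\pi_\theta X]_m|\theta)\succeq\Gamma_2(f_X;0,m)$ for $d\ge3$. Fix a small $\e>0$, and let $N=N(d,\e)$ be large. Write $f=f_X$, $\Theta=(\theta_i)_{i\le N}$, $Y_S=(Y_i)_{i\in S}$, and
\[
h(S,j)=I(Y_S,[X]_j\,|\,\Theta),\qquad S\subset\{1,\dots,N\},\ 0\le j\le m.
\]
Thus $h(\varnothing,j)=f(j)$ and $h(\{i\},0)=I(Y_i|\theta_i)$. By Lemmas \ref{lem:info} and \ref{lem:slice}, there is $\eta_1>0$ such that, if $m$ is large and $\rho$ is $(\kappa,2^{\eta_1m})$-spread, all of the following hold on an event $\Omega$ of probability at least $1-2^{-\eta_1m}$.
\begin{enumerate}[(a)]
\item $h(S\cup\{i\},j)-h(S,j)\ge h(S'\cup\{i\},j)-h(S',j)-\e m$ for $S\subset S'$, $i\notin S'$.
\item If $|S|=d-2$, then $h(S,0)\le dm$, and $0\le h(S,j')-h(S,j)\le d(j'-j)+\e m$ for $j\le j'$.
\item If $|S|=d-2$, $i\notin S$ and $g_S(j)=h(S,j)-h(S,0)$, then for all $a$,
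\[
h(S\cup\{i\},a)-h(S,a)\ge\tfrac12(M_\kappa+M_{2-\kappa})(g_S;a,m)-\e m.
\]
\end{enumerate}
We claim that on $\Omega$,
\begin{equation}\label{eq:claim}
\max_{i\le N}I(Y_i|\theta_i)\ge\Gamma_2(f;0,m)-C\e m,\qquad C=O(1).
\end{equation}
This suffices. Indeed, let $B$ be the event that $I([\pi_\theta X]_m|\theta)<\Gamma_2(f;0,m)-C\e m$. By Jensen's inequality and \eqref{eq:claim}, $\PP(B)^N\le\PP((X,\theta_i)\in B\text{ for all }i\le N)\le2^{-\eta_1m}$.

Fix an outcome in $\Omega$. Color each $(d-2)$-element set $S$ by the integer parts of $h(S,\lfloor k\e m\rfloor)/(\e m)$, $0\le k\le1/\e$. By (b), the number of colors is bounded in terms of $d$ and $\e$. If $N$ is large, Ramsey's theorem gives a set $T$ of $d-1$ indices whose $(d-2)$-element subsets have the same color. We relabel so that $T=\{1,\dots,d-1\}$, and put $S=\{1,\dots,d-2\}$. By (b), $h(T\setminus\{k\},j)=h(S,j)+O(\e m)$ for all $k\in T$ and all $j$. \emph{In the rest of the proof we omit errors of size $O(\e m)$.}

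Let
\[
W(j)=h(S,j)-f(j),\qquad D(j)=h(T,j)-h(S,j),\qquad g=g_S=f+W-W(0).
\]
Add the elements of $S$ one at a time. By (a), the increment of $h(\cdot,j)$ on adding $k$ is at least $h(T,j)-h(T\setminus\{k\},j)=D(j)$. Hence
\begin{equation}\label{eq:WD}
W(j)\ge(d-2)D(j).
\end{equation}
Let $c$ minimize $g(j)-\kappa j$, and let $e$ minimize $g(j)-(2-\kappa)j$, over $0\le j\le m$. Then $c\le e$. Put
\[
P=\tfrac12\big(\kappa(m-c)+g(e)-g(c)+(2-\kappa)(m-e)\big).
\]
Applying (c) with $a=0$, $a=c$ and $a=e$ gives, respectively,
\[
D(0)\ge g(c)+P,\qquad D(c)\ge P,\qquad D(e)\ge m-e.
\]
By \eqref{eq:WD}, $W(c)\ge(d-2)P$ and $W(e)\ge(d-2)(m-e)$. The first of these can be rewritten as $W(c)+P\ge\frac{d-1}d(W(c)+2P)$. The second gives
\begin{align*}
W(c)+2P&=\kappa(m-c)+f(e)-f(c)+W(e)+(2-\kappa)(m-e)\\
&\ge\kappa(m-c)+f(e)-f(c)+(d-\kappa)(m-e).
\end{align*}
Consequently,
\begin{align*}
h(T,0)&=W(0)+D(0)\ge W(0)+g(c)+P=f(c)+W(c)+P\\
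&\ge\frac{d-1}d\Big(\frac{f(c)}{d-1}+\kappa(m-c)+f(e)+(d-\kappa)(m-e)\Big)\\
&\ge(d-1)\Gamma_2(f;0,m).
\end{align*}
Finally, $h(T,0)\le\sum_{i\in T}h(\{i\},0)$ by (a). This proves \eqref{eq:claim}.
\end{proof}

\section{An extremal problem for Lipschitz functions}\label{sec:lip}

Call an interval $[a,b]$ \emph{admissible} if $0<a<b\le\min\{2a,1\}$. The next proposition plays the role of the estimates for the ``total drop'' in \cite{KS}. In its application, $f$ is a limit of profiles of a measure and $u$ is a limit of profiles of its image.

\begin{prop}\label{prop:lip}
Let $f,u:[0,1]\to\R$ be Lipschitz, with $f(0)=u(0)=0$, $0\le f'\le d$ and $f(r)\ge\alpha r$. Suppose that
\begin{equation}\label{eq:hyp}
u(b)-u(a)\ge\Gamma(f;a,b)\quad\text{for all admissible }[a,b].
\end{equation}
Then $u(1)\ge L_d(\alpha,\kappa)$.
\end{prop}

Given an affine function $p(t)=p_0+p_1t$ with $p_1\ge0$, let
\[
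v(r)=u(r)-p_0r-p_1f(r).
\]
If $v\ge0$, then $u(1)\ge p(f(1))\ge p(\alpha)$. We will prove $v\ge0$ for a suitable $p$ by showing that each $b\in(0,1]$ has a \emph{predecessor}, that is, a point $a<b$ with $v(a)\le v(b)$. This forces the smallest minimizer of $v$ to be $0$.

\begin{lemma}\label{lem:pred}
Suppose that $p\le\gamma$ on $[t_0,d]$, where $t_0\ge 0$. If $[a,b]$ is admissible and $f(b)-f(a)\ge t_0(b-a)$, then $b$ has a predecessor.
\end{lemma}

\begin{proof}
The minimum of $f(r)-t_0r$ over $[a,b]$ is attained at some $a'<b$. Let $\psi$ be the largest convex minorant of $f$ on $[a',b]$, so that $t_0\le\psi'\le d$. On a component $(c,e)$ of $\{\psi<f\}$, the function $f$ is $t$-superlinear with $t=(f(e)-f(c))/(e-c)\in[t_0,d]$. By \eqref{eq:superlinear} and \eqref{eq:hyp}, $u(e)-u(c)\ge p(t)(e-c)$, which means that $v(e)\ge v(c)$. At almost every point of $\{\psi=f\}$ we have $f'=\psi'\in[t_0,d]$, and \eqref{eq:hyp} on short intervals gives $u'\ge\gamma(f')$. Hence $v'\ge0$ there. As $v$ is Lipschitz, $v(b)\ge v(a')$.
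\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
\textbf{First case: $\alpha\le\alpha_*$.} Let $t_0=\kappa\alpha/(d+\kappa-\alpha)$, which is at most $\kappa$ because $\alpha\le(d+\kappa)/2$. Let $p$ be the affine function with $p(t_0)=t_0$ and $p(d)=1$. Explicitly,
\begin{equation}\label{eq:p}
p(t)=\frac td+\frac{(d-1)\kappa\alpha}{d(d+\kappa)}\cdot\frac{d-t}{d-\alpha},\qquad\text{so that}\quad p(\alpha)=\frac{\alpha(1+\kappa)}{d+\kappa}.
\end{equation}
The slope of $p$ lies in $(0,1)$, and the inequality $p((d-1)\kappa)\le\kappa$ is equivalent to $\alpha\le\alpha_*$. Hence $p\le\gamma$ on $[t_0,(d-1)\kappa]$. Since $\gamma$ is concave on $[(d-1)\kappa,d]$, we get $p\le\gamma$ on all of $[t_0,d]$.

Fix $b\in(0,1]$. By Lemma \ref{lem:pred}, in looking for a predecessor we may assume that
\begin{equation}\label{eq:flat}
f(b)-f(a)<t_0(b-a)\qquad\text{for all }a\in[b/2,b).
\end{equation}
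The point $a_1=\alpha b/(d+\kappa)\le b/2$ satisfies
\[
f(b)-f(a_1)\ge\alpha b-da_1=\kappa a_1=t_0(b-a_1).
\]
By continuity, there is $a_0\in[a_1,b/2)$ with
\begin{equation}\label{eq:a0}
f(b)-f(a_0)=t_0(b-a_0)\le t_0(b-a_1)\le\kappa a_0.
\end{equation}

Let $a\in[a_0,b)$ and $\bar a=\min\{2a,b\}$. Then $f(\bar a)-f(a)\le\kappa(\bar a-a)$. This follows from \eqref{eq:a0} and monotonicity if $2a\le b$, and from \eqref{eq:flat} otherwise. So the minimum of $f(r)-\kappa r$ over $[a,\bar a]$ is attained at some $a'>a$. For this point $M_\kappa(f;a,a')=f(a')-f(a)$, and \eqref{eq:hyp} gives $(u-f)(a')\ge(u-f)(a)$. It follows that the largest point of $[a_0,b]$ at which $u-f\ge(u-f)(a_0)$ is $b$ itself. Thus
\[
u(b)-u(a_0)\ge f(b)-f(a_0)=t_0(b-a_0)=p(t_0)(b-a_0),
\]
and $a_0$ is a predecessor of $b$. We conclude that $u(1)\ge p(f(1))\ge p(\alpha)=\Phi_d(\alpha,\kappa)$.

\textbf{Second case: $2\alpha\ge d+(d-1)\kappa$.} Let $t_0=2\alpha-d\ge(d-1)\kappa$, and let $p$ be the affine function that agrees with $\gamma$ at $t_0$ and at $d$. By concavity, $p\le\gamma$ on $[t_0,d]$. For every $b$ we have $f(b)-f(b/2)\ge\alpha b-db/2=t_0b/2$, so Lemma \ref{lem:pred} provides a predecessor. Therefore
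\[
u(1)\ge p(\alpha)=\frac{\gamma(t_0)+1}2=\min\Big\{\frac\alpha d+\frac\kappa{2d},1\Big\}\ge\Psi_d(\alpha,\kappa).
\]

\textbf{Third case: $\alpha>\alpha_*$ and $2\alpha<d+(d-1)\kappa$.} Apply the first case with $\alpha_*$ in place of $\alpha$. The corresponding function $p$ takes the value $\kappa$ at $(d-1)\kappa$, and so
\[
u(1)\ge p(f(1))\ge p(\alpha)=\frac\alpha d+\frac\kappa d\cdot\frac{d-\alpha}{d-(d-1)\kappa}\ge\frac\alpha d+\frac\kappa{2d}\ge\Psi_d(\alpha,\kappa).\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We prove a statement about measures.

\begin{theorem}\label{thm:measure}
Let $\mu$ be a probability measure with compact support in $U$ such that $\mu(B(x,r))\le Cr^\alpha$ for all $x,r$. Suppose that $(F_\lambda)$ is $\kappa$-spread over $\supp\mu$. Then there is a Borel set $G\subset U\times\Lambda$ such that:
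\begin{enumerate}[\rm(i)]
\item for $\mu$-almost every $x$, we have $(x,\lambda)\in G$ for $\nu$-almost every $\lambda\in\Lambda_x$;
\item for every $\lambda$, and $\mu$-almost every $x$ with $(x,\lambda)\in G$,
\[
\liminf_{m\to\infty}\frac{-\log F_\lambda\mu([F_\lambda x]_m)}m\ge L_d(\alpha,\kappa).
\]
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{thm:main}, take $\alpha'<\alpha$, and use Frostman's lemma to find such a measure, with exponent $\alpha'$, supported in $A$. By (i) and Fubini's theorem, $\mu\{x:(x,\lambda)\in G\}>0$ for a set of $\lambda$ of positive measure, which has full measure if $\Lambda_x\equiv\Lambda$. For these $\lambda$, (ii) and the mass distribution principle give $\hdim F_\lambda A\ge L_d(\alpha',\kappa)$. Now let $\alpha'\uparrow\alpha$ along a sequence.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
After a homothety, $\supp\mu\subset[0,1)^d$. Let $\e$ range over the reciprocals of positive integers, and let $\eta=\eta(\e)$ be given by Theorem \ref{thm:linear}. For $a\le b\le m$ and a dyadic cube $Q$ of side $2^{-a}$ and positive mass, let $E(Q,b,m,\e)$ be the Borel set of $\theta\in S^{d-1}$ for which
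\[
\mu_Q\big\{x:-\log\pi_\theta\mu_Q([\pi_\theta x]_b)<\Gamma(f_x;a,b)-\e m\big\}>2^{-\eta m/2}.
\]
By Theorem \ref{thm:linear}, applied to $\mu_Q$, and Markov's inequality, this set has $\rho$-measure at most $2^{-\eta m/2}$ for \emph{every} $(\kappa,2^{\eta m})$-spread $\rho$, provided $m\ge m_0(\e)$.

We consider only points $x\in\supp\mu$ all of whose dyadic cubes have positive mass. Call $(x,\lambda)$ \emph{$(m,\e)$-good} if $\theta_x(\lambda)\notin E([x]_a,b,m,\e)$ for all $a\le b\le m$. Let $G$ be the set of pairs that, for each $\e$, are $(m,\e)$-good for all large $m$. Taking $\rho=\theta_x\nu_{\Lambda_x}$ and using the Borel--Cantelli lemma, we obtain (i).

For (ii), fix $\lambda$, and write $F=F_\lambda$ and $u_x(j)=-\log F\mu([Fx]_j)$. Fix $\e$, let $m$ be large in terms of $\e$ and $F$, and let $\e m\le a\le b\le\min\{2a,m\}$. Suppose that a dyadic cube $Q$ of side $2^{-a}$ contains a point $x_Q$ such that $(x_Q,\lambda)$ is $(m,\e)$-good. With $\theta=\theta_{x_Q}(\lambda)$, Taylor's formula gives
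\[
F(x)=F(x_Q)+|\nabla F(x_Q)|\,\pi_\theta(x-x_Q)+O_F(2^{-b})\qquad(x\in Q).
\]
Since $|\nabla F|$ is bounded below on $\supp\mu$, the interval $[Fx]_b$ determines $[\pi_\theta x]_b$ up to $O_F(1)$ possibilities on $Q$. As $\theta\notin E(Q,b,m,\e)$, Lemma \ref{lem:info}(iii) shows that
\[
-\log F\mu_Q([Fx]_b)\ge\Gamma(f_x;a,b)-3\e m
\]
outside a set of $\mu_Q$-measure $2^{-\eta m/2}+2^{-\e m}$. We sum over these cubes $Q$ and apply Lemma \ref{lem:increment}. Outside a set whose $\mu$-measure is exponentially small in $m$, every $x$ for which $(x,\lambda)$ is $(m,\e)$-good then satisfies
\begin{equation}\label{eq:u}
u_x(b)-u_x(a)\ge\Gamma(f_x;a,b)-6\e m\qquad(\e m\le a\le b\le\min\{2a,m\}).
\end{equation}
By Lemma \ref{lem:info}(iii), outside another such set we have, for all $a\le b\le m$,
\begin{equation}\label{eq:equi}
0\le f_x(b)-f_x(a)\le d(b-a)+\e m,\qquad0\le u_x(b)-u_x(a)\le b-a+\e m.
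\end{equation}
By Borel--Cantelli, for $\mu$-almost every $x$ with $(x,\lambda)\in G$, both \eqref{eq:u} and \eqref{eq:equi} hold for each $\e$ and all large $m$.

Fix such an $x$, and a sequence of $m$ along which $u_x(m)/m$ tends to its lower limit. By \eqref{eq:equi} and the Arzel\`a--Ascoli argument, along a subsequence the functions $r\mapsto f_x(\lfloor rm\rfloor)/m$ and $r\mapsto u_x(\lfloor rm\rfloor)/m$ converge uniformly on $[0,1]$ to Lipschitz functions $f$ and $u$. They vanish at $0$, and $0\le f'\le d$. The Frostman condition gives $f(r)\ge\alpha r$, and \eqref{eq:u} gives \eqref{eq:hyp}. Proposition \ref{prop:lip} yields $u(1)\ge L_d(\alpha,\kappa)$, which is (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Put $n=d-1$. We need rational slopes with small denominators that avoid hyperplanes. The following lemma is proved in Appendix \ref{sec:slopes}.

\begin{lemma}\label{lem:slopes}
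Let $B\subset\R^n$ be a dyadic cube of side $\beta\le1$, and let $\e>0$. For all sufficiently small $\ell>0$ there is a finitely supported probability measure $\omega$ on $B$ such that:
\begin{enumerate}[\rm(i)]
\item each $w\in\supp\omega$ lies in $s^{-1}\Z^n$ for some positive integer $s\le\ell^{-\kappa n/d-\e}$;
\item for each $w\in\supp\omega$, every point of $\R^n$ is within $\ell^{\kappa/d-\e}$ of the lattice $\Z^n+\Z w$;
\item $\omega(H^{(r)})\le C_d(r/\beta)^\kappa$ for all affine hyperplanes $H\subset\R^n$ and all $r\ge\ell$.
\end{enumerate}
\end{lemma}

We carry out two versions of one construction. Version I gives the bound $\alpha(1+\kappa)/(d+\kappa)$, and Version II the bound $\alpha/d+(d-1)\kappa/(2d)$. Since the bound $1$ is trivial, this will prove the theorem.

\subsubsection*{The scales}
Let $\e_k=1/(k+10)$, $\delta_0=1$ and $\beta_0=1/2$. For $k\ge1$, choose an integer $N_k$ that is very large in terms of all earlier choices. Put $\delta_k=N_k^{-d/\alpha}$, and define $\ell_k$ by
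\[
\ell_k^{-(1+\kappa/d-2\e_k)}=N_k\quad\text{(Version I)},\qquad\ell_k=\delta_k^{1/2}\quad\text{(Version II)}.
\]
Then choose a power of two $\beta_k$ with
\begin{equation}\label{eq:beta}
\beta_k\le2^{-k-1}\delta_k,\qquad\beta_k^{1-\kappa}\le4^{-k}\ell_k.
\end{equation}
We take $N_k$ so large that $N_k\ge\delta_{k-1}^{-k}$, $\ell_k\le\beta_{k-1}/2$ and $\ell_k^{\e_k}\le1/(10d)$. We also require that Lemma \ref{lem:slopes} applies, with $\ell_k$ and $\e_k$, to all dyadic cubes $B$ of side $\beta_{k-1}$ that meet the ball $B(0,k+C)$, where $C=C(d)$ is the bound for the gradients found below. Denote the resulting measures by $\omega_B$.

\subsubsection*{The set}
The interval of stage $0$ is $[-1/2,1/2]$. The intervals of stage $k$ are the closed intervals of length $\delta_k$, centered at points of $N_k^{-1}\Z$, whose doubles lie in an interval of stage $k-1$. These doubles are disjoint, as $d/\alpha>1$ and $N_k$ is large. Let $E$ be the resulting Cantor set, and let $A=E^d$. Each interval of stage $k-1$ contains at least $N_k\delta_{k-1}/2$ intervals of stage $k$, with gaps at least $1/(2N_k)$. By \cite[Example 4.6]{Fal}, $\hdim E\ge\alpha/d$, and so $\hdim A\ge\alpha$. The covers by $O(N_k^d)$ cubes of side $\delta_k$ give equality. A \emph{cube of stage $k$} will mean a product of $n$ intervals of stage $k$.

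\subsubsection*{The maps}
Let $\mathbb D\subset\mathbb C$ be the closed unit disc. Let $\Lambda=([0,1]\times\mathbb D^n)^{\mathbb N}$, and let $\nu$ be the product of normalized Lebesgue measures. Given $\lambda=(t_k,\tau_{k,1},\dots,\tau_{k,n})_{k\ge1}$, we define smooth functions $\varphi_k$ on $\R^n$, starting from $\varphi_0=0$.

Let $Q$ be a cube of stage $k-1$ with center $z_Q$, and let $B$ be the dyadic cube of side $\beta_{k-1}$ that contains $\nabla\varphi_{k-1}(z_Q)$. Let $w\in\supp\omega_B$ be the image of $t_k$ under a fixed Borel map that sends Lebesgue measure to $\omega_B$. Choose $\xi_1,\dots,\xi_n\in\R^n$, depending only on $k$ and $w$, with
\begin{equation}\label{eq:xi}
|\xi_i-e_i/\ell_k|\le1/(10d\ell_k),
\end{equation}
where $(e_i)$ is the standard basis. In Version I we also require that $\xi_i\in N_k(\Z^n+\Z w)$. This is possible by Lemma \ref{lem:slopes}(ii), because $N_k\ell_k^{\kappa/d-\e_k}=\ell_k^{\e_k-1}$. Define
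\[
\psi_Q(y)=\varphi_{k-1}(z_Q)+\langle w,y-z_Q\rangle+2^{-k}\ell_k^2\sum_{i=1}^n\operatorname{Re}\big(\tau_{k,i}e^{2\pi\sqrt{-1}\langle\xi_i,y\rangle}\big),
\]
\[
\varphi_k=\varphi_{k-1}+\sum_Q\chi_Q\,(\psi_Q-\varphi_{k-1}).
\]
Here $\chi_Q$ is a smooth bump that equals $1$ on $Q$, is supported in $2Q$, and satisfies $|D^j\chi_Q|\lesssim\delta_{k-1}^{-j}$ for $j\le 2$.

We have $|D^2\psi_Q|\lesssim2^{-k}$. On $2Q$ the function $\varphi_{k-1}$ coincides with some $\psi_{Q'}$ from the previous step (or with $0$), so $|D^2\varphi_{k-1}|\lesssim2^{-k}$ there too. At $z_Q$, the difference $\psi_Q-\varphi_{k-1}$ has size $O(2^{-k}\ell_k^2)$ and gradient $O(\beta_{k-1})$. By \eqref{eq:beta},
\begin{equation}\label{eq:C2}
\|D^j(\varphi_k-\varphi_{k-1})\|_\infty\lesssim2^{-k}\delta_{k-1}^{2-j}\qquad(j=0,1,2).
\end{equation}
Hence the $\varphi_k$ are bounded in $C^2$ by a constant $C(d)$, and they converge in $C^2$ to a function $\varphi_\lambda$. Set $F_\lambda(y,x_d)=x_d+\varphi_\lambda(y)$. This is a Borel function of $(\lambda,y,x_d)$, with non-vanishing gradient.

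\subsubsection*{The family is spread}
Fix $y\in E^n$, and let $z_k$ be the center of the cube of stage $k$ containing $y$. Let $w_k$ be the slope used at step $k$ in the cube of stage $k-1$ containing $y$. Put $g_k=\nabla\varphi_k(z_k)$ and $g=\nabla\varphi_\lambda(y)=\lim g_k$. We regard these as random variables on $(\Lambda,\nu)$. Since $|g_k-w_k|\lesssim\ell_k$ and $|w_{k+1}-g_k|\lesssim\beta_k$,
\[
|g-g_k|\lesssim\beta_k,\qquad|g-w_k|\lesssim\ell_k.
\]
Condition on $t_k$ and on the coordinates of $\lambda$ of index less than $k$. Then
\[
g_k=w_k+2\pi2^{-k}\ell_k^2\sum_{i=1}^n\sigma_i\xi_i,
\]
where the $\sigma_i$ are independent and distributed as the real part of a uniform point of $\mathbb D$. In particular they have bounded densities. By \eqref{eq:xi}, each unit vector $e$ satisfies $|\langle\xi_i,e\rangle|\gtrsim1/\ell_k$ for some $i$. So, for every affine hyperplane $H$ and all $r>0$, the conditional probability that $g_k\in H^{(r)}$ is $\lesssim2^kr/\ell_k$.

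Now let $\beta_{k+1}<r\le\beta_k$ with $k\ge1$, and put $r'=\max\{r,\ell_{k+1}\}$. If $g\in H^{(r)}$, then
\[
g_k\in H^{(O(\beta_k))},\qquad w_{k+1}\in H^{(O(r'))},\qquad g_{k+1}\in H^{(O(r))}.
\]
Conditioning successively, and using Lemma \ref{lem:slopes}(iii) and \eqref{eq:beta}, we get
\[
\nu\{g\in H^{(r)}\}\lesssim\frac{2^k\beta_k}{\ell_k}\Big(\frac{r'}{\beta_k}\Big)^\kappa\min\Big\{1,\frac{2^{k}r}{\ell_{k+1}}\Big\}\le(r')^\kappa\min\Big\{1,\frac r{\ell_{k+1}}\Big\}\le r^\kappa.
\]
The gradient of $F_\lambda$ at $(y,x_d)$ is $(g,1)$, and $g$ is bounded. Thus, for small $r$ and any unit vector $e$, the condition $|\langle\dir(g,1),e\rangle|<r$ confines $g$ to the $O(r)$-neighborhood of an affine hyperplane. It follows that $\theta_x\nu$ is $(\kappa,K)$-spread for all $x\in A$, with $K$ independent of $x$.

\subsubsection*{The images are small}
Fix $\lambda$ and $k$. By \eqref{eq:C2}, each point of $F_\lambda A$ is within $O(\delta_k)$ of a number $z_d+\psi_Q(z)$, where $Q$ is a cube of stage $k-1$, $z\in Q$, and $(z,z_d)\in N_k^{-1}\Z^d\cap[-1,1]^d$. Fix $Q$, with slope $w\in s^{-1}\Z^n$. The linear form $z_d+\langle w,z\rangle$ takes $O(sN_k)$ values on these lattice points.

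In Version II the oscillating term of $\psi_Q$ is $O(\delta_k)$. In Version I, write $\xi_i=N_k(a+jw)$ with $a\in\Z^n$ and $j\in\Z$. Then
\[
\langle\xi_i,z\rangle\equiv jN_k\big(z_d+\langle w,z\rangle\big)\pmod1,
\]
so the oscillating term is a function of the linear form. In both versions, since there are $N_k^{o(1)}$ cubes $Q$, the set $F_\lambda A$ is covered by $\ell_k^{-\kappa n/d-\e_k}N_k^{1+o(1)}$ intervals of length $\delta_k$. In Version I this number is $\ell_k^{-(1+\kappa)+o(1)}$, while $\delta_k=\ell_k^{(d+\kappa)/\alpha+o(1)}$. In Version II it is $\delta_k^{-\alpha/d-\kappa n/(2d)+o(1)}$. Letting $k\to\infty$ gives the two bounds. \qed

\section{Application to distance sets}\label{sec:app}

We use the ``thin tubes'' theorem of Orponen, Shmerkin and Wang \cite[Section 2]{OSW}, which can be stated as follows. Let $0<\sigma<s\le1$. Let $\mu,\nu$ be $s$-Frostman probability measures on $\R^2$ with disjoint compact supports, which vanish on all lines. Then there are $K<\infty$ and a Borel set $G$ with $(\mu\times\nu)(G)>0$ such that
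\[
\nu\{y\in T:(x,y)\in G\}\le Kr^\sigma
\]
for all $x\in\supp\mu$, $r>0$ and all $r$-tubes $T$ containing $x$.

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Take $0<\sigma<s<\kappa$ and $s<\alpha'<\alpha$. Choose Frostman probability measures $\mu$ on $A$ and $\nu$ on $Y$, of exponents $\alpha'$ and $s$, with disjoint compact supports. By continuity, it is enough to prove the lower bound $\Phi_2(\alpha',\sigma)$. Let $F_y(x)=\|x-y\|$.

Suppose first that $\mu$ charges a line. For any $y\in Y$, the restriction of $F_y$ to this line is convex with a unique minimum, and so it is locally bi-Lipschitz away from one point. Then $\hdim F_yA\ge\alpha'\ge\Phi_2(\alpha',\sigma)$.

Assume then that $\mu$ vanishes on lines. We claim that, for $x$ in a Borel set $A'\subset\supp\mu$ of positive $\mu$-measure, there is $\Lambda_x$ with $\nu(\Lambda_x)>0$ such that the image of $\nu_{\Lambda_x}$ under $y\mapsto\dir(x-y)$ is $(\sigma,C_x)$-spread. If $\nu$ charges a line, take $\Lambda_x$ to be that line and $x$ outside it; the map is then bi-Lipschitz on $\Lambda_x\cap\supp\nu$. Otherwise, take $\Lambda_x$ to be the section of the set $G$ above.

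By the curvature assumption, $e\mapsto\dir\nabla\|\cdot\|(e)$ is a $C^1$ diffeomorphism of the circle. It sends $\dir(x-y)$ to $\theta_x(y)$. Hence $(F_y)_{y\in\supp\nu}$, defined on $U=\R^2\setminus\supp\nu$, is $\sigma$-spread over $A'$. Since $\hdim A'\ge\alpha'$, Theorem \ref{thm:main} concludes the proof.
\end{proof}

\appendix
\section{Rational slopes in general position}\label{sec:slopes}

We prove Lemma \ref{lem:slopes}. B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT} found large sets of short integer vectors in linear general position by lifting a moment curve over $\F_p$. We must also control thin slabs, and for this we replace the moment curve by a random polynomial curve, in the spirit of Bukh \cite{Bukh}.

Recall that $n=d-1$. Let $\zeta>0$ be small in terms of $\e$ and $d$, and define $q$ by
\[
q^{d/n-(2n+3)\zeta}=\ell^{-\kappa}.
\]
Throughout, $q$ is large in terms of $B$, $\kappa$ and $\zeta$. Implicit constants depend only on $d$.

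\subsection*{Well-rounded lattices}
Let $\vartheta=q^{-1/n-\zeta}$. Let $\mathcal V$ be the set of $v=(a,s)\in\Z^n\times\Z$ such that $s\in[q,2q]$ is prime, $w=a/s$ lies in $B\setminus\Z^n$, and all non-zero vectors of $\mathcal L_w=\Z^n+\Z w$ have sup norm at least $\vartheta$.

Fix $s$. If the last condition fails, then $ja\equiv b\pmod s$ for some $0<j<s$ and some $b\in\Z^n$ with $0<|b|_\infty<\vartheta s$. This excludes at most $s(3\vartheta s)^n=o(s^n)$ residues $a$, each of which occurs at most once in $sB$. So each prime $s\in[q,2q]$ contributes $\gtrsim(\beta q)^n$ elements to $\mathcal V$, and
\[
|\mathcal V|\gtrsim\beta^nq^d/\log q.
\]
The lattice $\mathcal L_w$ has covolume $1/s$. By Minkowski's second theorem, its last successive minimum, and therefore its covering radius, is $\lesssim q^{-1}\vartheta^{-(n-1)}\le q^{-1/n+n\zeta}$. If $\zeta$ is small, all the slopes $w$ arising from $\mathcal V$ thus satisfy (i) and (ii).

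Choose a prime $p\in[q^{d/n+2\zeta},2q^{d/n+2\zeta}]$. The elements of $\mathcal V$ are non-zero modulo $p$, and we claim that no two of them are proportional modulo $p$. Indeed, suppose that $(a,s),(a',s')\in\mathcal V$ and $sa'-s'a=pb$ with $b\in\Z^n$. Then $pb/s=a'-s'w\in\mathcal L_w$. Since $p$ is invertible modulo $s$, also $b/s\in\mathcal L_w$. But $|b/s|_\infty\le2q/p<\vartheta$, so $b=0$. Hence $a/s=a'/s'$, and $(a,s)=(a',s')$ because the denominators are prime.

\subsection*{A random curve}
Let $k$ be an even integer, large in terms of $d$ and $\zeta$. Let $P=(P_1,\dots,P_d)$ consist of independent, uniformly random polynomials over $\F_p$ of degree less than $k$. The values $P(t)$, $t\in\F_p$, are uniform in $\F_p^d$ and $k$-wise independent. For $S\subset\mathcal V$, let $Z(S)$ be the number of $t\in\F_p$ for which $P(t)$ is a non-zero multiple of some $v\in S$ modulo $p$. By the claim above, $Z$ is additive, and
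\[
\EE Z(S)=|S|(p-1)p^{-n},\qquad\EE Z(\mathcal V)\ge q^{d/n-2n\zeta}.
\]
The $k$-th central moment of $Z(S)$ is the same as for a sum of independent indicators, so it is $O_k((1+\EE Z(S))^{k/2})$. Hence
\begin{equation}\label{eq:dev}
|Z(S)-\EE Z(S)|\le q^\zeta(1+\EE Z(S))^{1/2}
\end{equation}
except with probability $O_k(q^{-k\zeta})$.

Let $S_{H,r}=\{(a,s)\in\mathcal V:a/s\in H^{(r)}\}$. A slab is an intersection of two half-spaces, so there are only $q^{O(1)}$ distinct sets of this form. Also, $P_1,\dots,P_d$ are linearly independent except with probability $p^{d-k}$. As $k$ is large, we can fix $P$ with linearly independent components such that \eqref{eq:dev} holds for $\mathcal V$ and for every $S_{H,r}$. Define
\[
\omega(\{a/s\})=Z(\{(a,s)\})/Z(\mathcal V).
\]
From \eqref{eq:dev} we get $Z(\mathcal V)\ge\EE Z(\mathcal V)/2$ and, for $S=S_{H,r}$,
\begin{equation}\label{eq:omega}
\omega(H^{(r)})\lesssim\frac{|S|}{|\mathcal V|}+\frac{q^{2\zeta}}{Z(\mathcal V)}\lesssim\frac{|S|}{|\mathcal V|}+\ell^\kappa.
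\end{equation}

\subsection*{Counting points in slabs}
We verify (iii). Let $\ell\le r\le\beta$ and $S=S_{H,r}$. Note that $\ell^\kappa\le(r/\beta)^\kappa$.

If $r\ge1/q$, then each $s$ contributes $\lesssim(\beta q)^{n-1}qr$ elements to $S$. So $|S|/|\mathcal V|\lesssim r/\beta$, and \eqref{eq:omega} gives (iii).

Suppose that $r<1/q$ and that $S$ spans $\R^d$. The convex hull of $S\cup\{0\}$ is a $d$-dimensional lattice polytope. It lies in the convex set $\{(sw,s):0\le s\le2q,\ w\in B\cap H^{(r)}\}$, of volume $\lesssim q^d\beta^{n-1}r$. Triangulate the polytope using all its lattice points as vertices. Every simplex has volume at least $1/d!$, so $|S|\lesssim q^d\beta^{n-1}r$. Therefore $|S|/|\mathcal V|\lesssim(r/\beta)\log q\le(r/\beta)^\kappa$, because $r<1/q$ and $\kappa<1$. Again \eqref{eq:omega} gives (iii).

Finally, if $S$ does not span $\R^d$, it is orthogonal to a primitive vector $c\in\Z^d$. Every $t$ counted by $Z(S)$ is a root of the non-zero polynomial $\langle c,P\rangle$ over $\F_p$. Hence $Z(S)<k$, and $\omega(H^{(r)})\le k/Z(\mathcal V)\le\ell^\kappa$. \qed

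\end{document}
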